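\documentclass[10pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}

\title[A short proof of uniqueness]{A short proof of uniqueness for the\\ initial-to-final-state inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The initial-to-final-state inverse problem asks whether a Hamiltonian $-\Delta+V(t,x)$ is determined by the map that takes each initial state to the state at one fixed later time. Caro and Ruiz gave a positive answer in dimension $n\geq2$ for potentials with super-exponential decay, by means of complex geometrical optics solutions. We give a short proof that involves only square-integrable solutions. It is a high-frequency Born approximation, and its error is controlled by the Riemann--Lebesgue lemma and Gr\"onwall's inequality. The proof needs integrability in place of super-exponential decay, and it expresses the Fourier transform of the potential as an explicit limit of the data.
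\end{abstract}

\maketitle

\section{Introduction}
A quantum system subject to an electric potential $V=V(t,x)$ evolves, over a time interval $[0,T]$, according to the Schr\"odinger equation. If its state at time zero is $f$, its wavefunction $u$ solves
\begin{equation}\label{pb:IVP}
\left\{
\begin{aligned}
& i\partial_t u=-\Delta u+Vu && \text{in } \Sigma=(0,T)\times\R^n,\\
& u(0,\centerdot)=f && \text{in } \R^n.
\end{aligned}
\right.
\end{equation}
For a complex-valued $V\in L^1((0,T);L^\infty(\R^n))$ and $f\in L^2(\R^n)$, this problem has exactly one solution in $C([0,T];L^2(\R^n))$. In the terminology of Caro and Ruiz \cite{CR}, this solution is \emph{physical}, $\U:f\mapsto u$ is the \emph{evolution map}, and $\U_T:f\mapsto u(T,\centerdot)$ is the \emph{initial-to-final-state map}. Their \emph{data-driven prediction problem} is to find $\U$ when $\U_T$ is known and $V$ is not.

It is proved in \cite{CR} that $\U_T$ determines both $\U$ and $V$ if $n\geq2$ and $V$ has \emph{super-exponential decay}, meaning that $e^{\rho|x|}V\in L^2(\Sigma)\cap L^\infty(\Sigma)$ for every $\rho>0$. The purpose of this note is to give a much simpler proof, which works in the following larger class.

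\begin{definition}
A potential is \emph{admissible} if it lies in $L^1((0,T);L^\infty(\R^n))\cap L^1(\Sigma)$.
\end{definition}

A potential with super-exponential decay satisfies $|V|\leq Ce^{-|x|}$, so it is admissible. The next two statements therefore contain Theorems 1 and 2 of \cite{CR}. In both, the superscript $j$ marks the maps that correspond to $-\Delta+V_j$.

\begin{main-theorem}\label{th:prediction}\sl
If $n\geq2$ and the potentials $V_1$ and $V_2$ are admissible, then
\[ \U_T^1=\U_T^2\ \Rightarrow\ \U^1=\U^2. \]
\end{main-theorem}

Since the potential determines the evolution, it suffices to solve the inverse problem of identifying $V$.

\begin{main-theorem}\label{th:uniqueness}\sl
If $n\geq2$ and the potentials $V_1$ and $V_2$ are admissible, then
\[ \U_T^1=\U_T^2\ \Rightarrow\ V_1=V_2 \text{ almost everywhere in } \Sigma. \]
\end{main-theorem}

Let us outline the argument. The plane waves
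\[ E_\kappa(t,x)=e^{-i|\kappa|^2t+i\kappa\cdot x},\qquad \kappa\in\R^n, \]
solve the free equation. By Duhamel's formula, the initial and final states of a physical solution $u$ determine the numbers
\[ \int_\Sigma Vu\,\overline{E_\eta},\qquad \eta\in\R^n. \]
If $u$ could be replaced by $E_\kappa$, this integral would be a value of the space-time Fourier transform of $V$. That value does not change when $\kappa$ and $\eta$ are both translated by a vector orthogonal to $\eta-\kappa$, so for $n\geq2$ we are free to send $\kappa$ to infinity. In this limit the Duhamel integral of $VE_\kappa$ oscillates rapidly and tends to zero, and this justifies the replacement.

The proof in \cite{CR} also ends with the Fourier transform, and our frequencies are the ones chosen there, with one change. In \cite{CR} the large translation is imaginary, whereas here it is real. An imaginary translation leads to complex geometrical optics (CGO) solutions, which grow exponentially. One then needs weighted estimates for a singular Fourier multiplier to construct them, and a long argument to show that the data carry information about them. The super-exponential decay is spent on the latter step. With a real translation neither step arises. The later treatments of time-dependent potentials in this problem that we know of, namely the extension to unbounded potentials \cite{CR2} and the stability estimates in \cite{CZ}, also rely on CGO solutions and super-exponential decay. We do not consider unbounded potentials or stability here.

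Recovering a potential from the Born approximation at high energy is a classical idea, which goes back to Faddeev \cite{F}. Enss and Weder \cite{EW} developed a version based on Duhamel's formula and fast wave packets, and Weder \cite{W} carried it over to scattering by time-dependent potentials. For the map $\U_T$, high energies were used by Ca\~nizares, Caro, Parissis and Zacharopoulos \cite{CCPZ1,CCPZ2}, who treat time-independent potentials through stationary states and resolvent estimates. Jia \cite{J} recovers smooth, compactly supported, time-dependent potentials on curved backgrounds by a microlocal analysis of the scattering map. Our contribution is the observation that the high-energy idea proves the theorem of \cite{CR}, together with an elementary estimate of the error that asks for no regularity or pointwise decay of $V$.

The proof also settles two points raised in \cite{CR}. The first is whether the super-exponential decay can be relaxed (see also the introduction of \cite{CR2}). By Theorem \ref{th:uniqueness}, no exponential decay is needed at all. The second is how to compute $V$ from $\U_T$, and this is done by formula \eqref{id:reconstruction} below.

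\subsection{Contents}
In Section \ref{sec:solutions} we exhibit physical solutions that behave like plane waves of high frequency. The one limit on which this rests is proved in Section \ref{sec:decay}. Section \ref{sec:map} gives the integral identity that links the data to the potential, and Section \ref{sec:uniqueness} concludes the proof of Theorem \ref{th:uniqueness}. No result from the works cited above is used.

\section{High-frequency physical solutions}\label{sec:solutions}
In this section we choose the initial states that will probe the potential, and we show that the potential barely alters their evolution.

We abbreviate $F(t)=F(t,\centerdot)$ and write $\|\centerdot\|_p$ for the norm of $L^p(\R^n)$. From now on $V$ is an admissible potential, and
\[ m(t)=\|V(t)\|_1+\|V(t)\|_\infty,\qquad M=\int_0^T m(t)\,\dd t<\infty. \]
Note that $\|V(t)\|_2\leq m(t)$. For $F\in L^1((0,T);L^2(\R^n))$ we set
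\[ SF(t)=-i\int_0^t e^{i(t-s)\Delta}F(s)\,\dd s. \]
Since $e^{it\Delta}$ is unitary,
\begin{equation}\label{in:S}
\|SF(t)\|_2\leq\int_0^t\|F(s)\|_2\,\dd s\qquad\forall t\in[0,T].
\end{equation}
Duhamel's formula for the physical solution $u=\U f$ reads
\begin{equation}\label{id:Duhamel}
u(t)=e^{it\Delta}f+S(Vu)(t)\qquad\forall t\in[0,T].
\end{equation}

\subsection{The leading term}
Fix $\kappa_0\in\R^n$ and a unit vector $\omega\in\R^n$. For $\lambda\geq1$ put
\[ \kappa_\lambda=\kappa_0+\lambda\omega. \]
A plane wave is not square integrable, so we average over the ball $B_\lambda$ of centre $\kappa_\lambda$ and radius $\lambda^{-2}$:
\begin{equation}\label{def:f}
f_\lambda(x)=\frac1{|B_\lambda|}\int_{B_\lambda}e^{i\kappa\cdot x}\,\dd\kappa.
\end{equation}
By Plancherel's theorem $f_\lambda\in L^2(\R^n)$. Its free evolution is
\[ u^\sharp_\lambda(t,x)=e^{it\Delta}f_\lambda(x)=\frac1{|B_\lambda|}\int_{B_\lambda}E_\kappa(t,x)\,\dd\kappa. \]
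Hence $|u_\lambda^\sharp|\leq1$. Comparing the phases of $E_\kappa$ and $E_{\kappa_\lambda}$ for $\kappa\in B_\lambda$, we also get
\[ |u^\sharp_\lambda(t,x)-E_{\kappa_\lambda}(t,x)|\leq\lambda^{-2}\big(|x|+T(2|\kappa_\lambda|+1)\big), \]
which tends to zero at each point of $\Sigma$ as $\lambda\to\infty$. By dominated convergence,
\begin{equation}\label{lim:leading}
V(u_\lambda^\sharp-E_{\kappa_\lambda})\longrightarrow0\quad\text{in } L^1(\Sigma)\text{ and in } L^1((0,T);L^2(\R^n)).
\end{equation}

\subsection{The remainder}
The effect of $V$ on these states is small because of the following fact, which is proved in Section \ref{sec:decay}.

\begin{lemma}\label{lem:decay}\sl
For each $t\in[0,T]$, we have $\|S(VE_{\kappa_\lambda})(t)\|_2\to0$ as $\lambda\to\infty$.
\end{lemma}

From it we deduce the only property of the solutions that we shall need.

\begin{proposition}\label{prop:solutions}\sl
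The physical solutions $u_\lambda=\U f_\lambda$ satisfy
\[ \lim_{\lambda\to\infty}\|V(u_\lambda-E_{\kappa_\lambda})\|_{L^1(\Sigma)}=0. \]
\end{proposition}

\begin{proof}
Write $u_\lambda=u_\lambda^\sharp+u_\lambda^\flat$. By \eqref{lim:leading}, it is enough to show that $Vu_\lambda^\flat\to0$ in $L^1(\Sigma)$. Set
\[ b_\lambda(t)=\|S(Vu_\lambda^\sharp)(t)\|_2,\qquad y_\lambda(t)=\int_0^t m(s)\|u_\lambda^\flat(s)\|_2\,\dd s. \]
By \eqref{id:Duhamel} we have $u_\lambda^\flat=S(Vu_\lambda^\sharp)+S(Vu_\lambda^\flat)$, so \eqref{in:S} gives $\|u_\lambda^\flat(t)\|_2\leq b_\lambda(t)+y_\lambda(t)$. Thus $y_\lambda'\leq mb_\lambda+my_\lambda$ almost everywhere, and $y_\lambda(0)=0$. The inequalities of Cauchy--Schwarz and Gr\"onwall yield
\[ \|Vu_\lambda^\flat\|_{L^1(\Sigma)}\leq y_\lambda(T)\leq e^M\int_0^T m(t)\,b_\lambda(t)\,\dd t. \]
Now $b_\lambda\leq M$, by \eqref{in:S} and $|u_\lambda^\sharp|\leq1$. Moreover, for each $t$,
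\[ b_\lambda(t)\leq\|S(VE_{\kappa_\lambda})(t)\|_2+\|V(u_\lambda^\sharp-E_{\kappa_\lambda})\|_{L^1((0,T);L^2(\R^n))}\longrightarrow0 \]
by Lemma \ref{lem:decay} and \eqref{lim:leading}. Dominated convergence finishes the proof.
\end{proof}

\section{The decay of $S(VE_{\kappa_\lambda})$}\label{sec:decay}
Here we prove Lemma \ref{lem:decay}. We use the Fourier transform in the space variable,
\[ \F g(\eta)=\int_{\R^n}e^{-i\eta\cdot x}g(x)\,\dd x, \]
which turns $e^{it\Delta}$ into multiplication by $e^{-it|\eta|^2}$.

\begin{proof}[Proof of Lemma \ref{lem:decay}]
The Fourier transform of $(VE_\kappa)(s)$ at the point $\kappa+\eta$ equals $e^{-is|\kappa|^2}\F V(s,\eta)$. Since $|\kappa+\eta|^2-|\kappa|^2=|\eta|^2+2\kappa\cdot\eta$, Plancherel's theorem gives
\[ \|S(VE_{\kappa_\lambda})(t)\|_2^2=\frac1{(2\pi)^n}\int_{\R^n}\Big|\int_0^t e^{is(|\eta|^2+2\kappa_0\cdot\eta+2\lambda\,\omega\cdot\eta)}\,\F V(s,\eta)\,\dd s\Big|^2\dd\eta. \]
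For every $\eta$, the function $\F V(\centerdot,\eta)$ is bounded by $m$, hence integrable on $(0,T)$. By the Riemann--Lebesgue lemma, the inner integral tends to zero as $\lambda\to\infty$ whenever $\omega\cdot\eta\neq0$, and so for almost every $\eta$. Its modulus is at most
\[ G(\eta)=\int_0^T|\F V(s,\eta)|\,\dd s, \]
and $\|G\|_2\leq(2\pi)^{n/2}M$ by Minkowski's inequality and Plancherel's theorem. The lemma follows by dominated convergence.
\end{proof}

\section{The initial-to-final-state map}\label{sec:map}
We now identify the quantity that can be read from the data. The identity below is a Fourier-transformed form of \cite[Proposition 4.1]{CR} in the case where one of the two potentials vanishes. In that case it is just Duhamel's formula.

\begin{proposition}\label{prop:identity}\sl
Let $f\in L^2(\R^n)$ and $u=\U f$. The Fourier transform of $i(e^{-iT\Delta}\U_Tf-f)$ has a continuous representative $\A f$, and
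\begin{equation}\label{id:data}
\A f(\eta)=\int_\Sigma Vu\,\overline{E_\eta}\qquad\forall\eta\in\R^n.
\end{equation}
\end{proposition}

\begin{proof}
Taking $t=T$ in \eqref{id:Duhamel}, we find
\[ i(e^{-iT\Delta}\U_Tf-f)=\int_0^Te^{-is\Delta}(Vu)(s)\,\dd s. \]
The Cauchy--Schwarz inequality shows that $\|Vu\|_{L^1(\Sigma)}\leq M\sup_t\|u(t)\|_2<\infty$. So the Fourier transform of the last integral equals the right-hand side of \eqref{id:data} for almost every $\eta$, and that right-hand side is continuous in $\eta$.
\end{proof}

A continuous representative is unique. Hence $\U_T$ determines $\A f(\eta)$ for every $f$ and every $\eta$.

\section{Proof of uniqueness}\label{sec:uniqueness}
It remains to choose the frequencies. Let $\tau\in\R$ and $\xi\in\R^n\setminus\{0\}$. Since $n\geq2$, there is a unit vector $\omega$ orthogonal to $\xi$. Take
\[ \kappa_0=-\frac12\Big(1+\frac{\tau}{|\xi|^2}\Big)\xi,\qquad \kappa_\lambda=\kappa_0+\lambda\omega, \]
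and let $f_\lambda$ be the initial states \eqref{def:f}, which do not depend on $V$. For every $\lambda$ we have $|\kappa_\lambda|^2-|\kappa_\lambda+\xi|^2=-2\kappa_0\cdot\xi-|\xi|^2=\tau$, and therefore
\[ E_{\kappa_\lambda}(t,x)\,\overline{E_{\kappa_\lambda+\xi}(t,x)}=e^{-i(\tau t+\xi\cdot x)}. \]
By Proposition \ref{prop:identity},
\[ \A f_\lambda(\kappa_\lambda+\xi)=\int_\Sigma V(t,x)\,e^{-i(\tau t+\xi\cdot x)}\,\dd(t,x)+\int_\Sigma V(u_\lambda-E_{\kappa_\lambda})\,\overline{E_{\kappa_\lambda+\xi}}. \]
Plane waves have modulus one, so the last term tends to zero by Proposition \ref{prop:solutions}. We arrive at the formula
\begin{equation}\label{id:reconstruction}
\int_\Sigma V(t,x)\,e^{-i(\tau t+\xi\cdot x)}\,\dd(t,x)=\lim_{\lambda\to\infty}\A f_\lambda(\kappa_\lambda+\xi),
\end{equation}
whose right-hand side depends on $V$ only through $\U_T$.

Suppose now that $V_1$ and $V_2$ are admissible and $\U_T^1=\U_T^2$. Extend $V_1-V_2$ by zero to an integrable function on $\R\times\R^n$. By \eqref{id:reconstruction}, its Fourier transform vanishes at every $(\tau,\xi)$ with $\xi\neq0$, and then everywhere by continuity. Hence $V_1=V_2$ almost everywhere in $\Sigma$. This proves Theorem \ref{th:uniqueness}, and Theorem \ref{th:prediction} follows because \eqref{pb:IVP} has only one physical solution. \qed

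\end{document}
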